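\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\avg}{avg}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\leftarrow}

\title{Individual Preference Stable Clustering from a Maximal Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In an $\alpha$-individual preference (IP) stable clustering, no point is on average more than $\alpha$ times farther from the rest of its own cluster than from another cluster. Aamand et al.\ (NeurIPS 2023) proved by ball carving that, for every $k\le n$, any $n$ points in a metric space have an efficiently computable $O(1)$-IP stable $k$-clustering that also approximates $k$-center within a constant factor. We give a simpler proof of their theorem. It rests on one observation: once a maximal matching of points at distances in $[r,2r)$ is removed, the remaining points fall into tight, well-separated clumps. The argument needs no ball counts, no annuli and no distinction between dense and sparse cases. It yields a $72$-IP stable clustering that is a $3$-approximation for $k$-center, deterministically and in quadratic time.
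\end{abstract}

\section{Introduction}
When the points being clustered are people, it is reasonable to ask that none of them would much rather be in a different cluster. Ahmadi et al.~\cite{AAK22} formalized this requirement as \emph{individual preference (IP) stability}, in which a point judges a cluster by its average distance to the members.

The requirement is awkward to meet because it must hold at every point, and a point near the boundary of two clusters may lie right next to the bulk of the wrong one. Nevertheless, Aamand, Chen, Liu, Silwal, Sukprasert, Vakilian and Zhang~\cite{ACL23} showed that it can always be met up to a constant factor. The purpose of this paper is to give a short proof of that theorem.

\subsection{Problem Statement and Preliminaries}
The input is a set $P$ of $n$ points in a metric space $(M,d)$ and an integer $1\le k\le n$. A \emph{$k$-clustering} is a partition of $P$ into exactly $k$ nonempty clusters. For a point $z$ and a nonempty set $X\subseteq P$, write $\avg(z,X)=\frac1{|X|}\sum_{x\in X}d(z,x)$.

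\begin{definition}[Approximate IP Stability~\cite{AAK22}]
A clustering is \emph{$\alpha$-IP stable} if, for all distinct clusters $C,C'$ with $|C|\ge2$ and all $z\in C$,
\[
\avg(z,C\setminus\{z\})\le\alpha\cdot\avg(z,C').
\]
\end{definition}

Some slack is unavoidable: a $1$-IP stable clustering need not exist, and deciding whether one does is NP-hard~\cite{AAK22}.

\subsection{Our Results}
\paragraph{A Simpler Proof.}
We reprove the main theorem of~\cite{ACL23}, including its running time and its $k$-center guarantee.

\begin{theorem}[Informal; see Theorem~\ref{thm:main}]
For every $P$ and $k$, a deterministic quadratic-time algorithm finds a $72$-IP stable $k$-clustering that is also a $3$-approximation for $k$-center.
\end{theorem}

As in~\cite{ACL23}, the stability is \emph{uniform}. There is a single scale $R$ such that every cluster has diameter $O(R)$ and is at average distance $\Omega(R)$ from every point outside it.

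\paragraph{Constants and Running Time.}
The new proof also gives somewhat better bounds, shown in Table~\ref{tab:results}. We have chosen the constants for ease of checking and have not optimized them.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|l|}
\hline
Stability factor & $k$-center factor & Time & Reference\\ \hline\hline
$240$ & $O(1)$ & $O(n^2T+n^2\log n)$ & \cite{ACL23}\\ \hline
$72$ & $3$ & $O(n^2T)$ & Theorem~\ref{thm:main}\\ \hline
\end{tabular}
\caption{Constant-factor IP stability in general metrics. Here $T$ is the cost of evaluating one distance. The factor $240$ is the ratio of the two bounds in the proof of~\cite[Theorem~3.1]{ACL23}.}
\label{tab:results}
\end{table}

\subsection{Technical Overview}
We keep the two-step outline of~\cite{ACL23}. The first step, which contains the difficulty, partitions $P$ into groups of radius $O(r)$, each at average distance $\Omega(r)$ from every point outside it. This lower bound survives disjoint unions, so the second step can merge the groups around $k$ greedily chosen centers. Our contribution is a different first step.

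If $d(x,y)\ge r$, then \emph{every} point has average distance at least $r/2$ to the pair $\{x,y\}$. Such a pair can therefore be added to any group without harming the lower bound. We set aside disjoint pairs at distances in $[r,2r)$ until none is left. Among the remaining points no distance lies in $[r,2r)$, so they form clumps of diameter less than $r$ that are at least $2r$ apart.

To protect a clump from outsiders, we put the pairs close to it into its group. The only obstacle is that one of these pairs may be close to a second clump. In that event we take the second clump too, and go no further. The clumps taken in this way are unprotected. However, an outsider can be close to only one of them, and if we always start from the largest available clump, then the protected clump is at least as large as that one.

For comparison, the first step in~\cite{ACL23} picks well-separated centers in order of the number of points in their $r$-balls. It extends each ball in one of two ways, depending on the population of a surrounding annulus, and gives every remaining point to the earliest center within range. The analysis assumes a violation, extracts a small ball containing a majority of some cluster, and contradicts the order of the centers and the assignment rule separately for the two kinds of annulus. Here an arbitrary maximal matching supplies the separation, and the lower bound follows by adding up distances.

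\subsection{Related Work}
\paragraph{IP Stability.}
Ahmadi et al.~\cite{AAK22} gave exact algorithms on the line and, for $k=2$, on trees. The proof in~\cite{ACL23} is the only earlier one we know that gives a constant factor in general metrics. Mosenzon and Vakilian~\cite{MV24} later used a potential function to show that local search attains the factor $O(\log n)$, and obtained this factor with a randomized $\widetilde O(nk)$-time algorithm. They also obtained a constant factor for the variant in which medians replace averages.

\paragraph{Hedonic Games.}
IP stability can be read as an equilibrium condition in a coalition formation game. De la Haye et al.~\cite{HLSW26} study such games on the line, and point out that the existence of exactly stable clusterings there goes back to Milchtaich and Winter~\cite{MW02}.

\paragraph{Sources of the Ideas.}
The merging step is due to~\cite{ACL23}, and it uses the farthest-point rule of Gonzalez~\cite{Gon85}. Two features of our first step also have precursors in~\cite{ACL23}. That paper balances a ball against equally many points of an annulus, where we balance single points against each other. It also treats dense balls first, where we treat large clumps first. Cancelling unlike items in pairs until only like items remain is the idea behind the majority vote algorithm of Boyer and Moore~\cite{BM91}. The proofs below do not rely on any cited result.

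\section{Preliminaries and Notations}
Repeated points are allowed in $P$ and count as distinct elements at distance $0$. For nonempty $X,Y\subseteq P$, let $d(X,Y)$ be the smallest distance between a point of $X$ and a point of $Y$. We identify a point with the set containing only that point. The optimal $k$-center cost $\OPT$ is the least radius for which $k$ closed balls centered in $P$ cover $P$. Evaluating a distance takes time at most $T$, where $T\ge1$.

\section{Constant-Factor IP Stable Clustering}
This section contains the algorithm and its complete analysis.

\paragraph{Algorithm}
Algorithm~\ref{alg:groups} partitions $P$ into \emph{groups} at a given scale $r>0$ and names an \emph{anchor} in each group. We say that $X$ and $Y$ \emph{touch} if $d(X,Y)<r$. The word \emph{pair} always refers to a pair chosen in line~\ref{ln:match}. A pair or clump is \emph{unused} until it has been placed in a group.

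\begin{algorithm}[ht]
\caption{\textsc{Pair-and-Gather}$(P,r)$}\label{alg:groups}
\begin{algorithmic}[1]
\STATE Choose any maximal family of disjoint pairs $\{x,y\}\subseteq P$ with $r\le d(x,y)<2r$.\label{ln:match}
\STATE Split the unpaired points into \emph{clumps}, the classes of the relation $d(x,y)<r$.\label{ln:clumps}
\WHILE{some clump is unused}
\STATE $K\la$ a largest unused clump.
\STATE Form a group from $K$, all pairs that touch $K$, and all unused clumps that touch one of these pairs. Anchor it at any point of $K$.\label{ln:gather}
\ENDWHILE
\STATE Make each unused pair a group of its own, anchored at either of its points.
\RETURN the groups and their anchors.
\end{algorithmic}
\end{algorithm}

Algorithm~\ref{alg:main} picks the scale and merges the groups into $k$ clusters.

\begin{algorithm}[ht]
\caption{\textsc{Stable-Clustering}$(P,k)$}\label{alg:main}
\begin{algorithmic}[1]
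\STATE Pick any $c_1\in P$. For $i=2,\dots,k$, let $c_i$ be an unpicked point farthest from $\{c_1,\dots,c_{i-1}\}$.
\STATE $R\la\max_{x\in P}d(x,\{c_1,\dots,c_k\})$, and $C_1,\dots,C_k\la\emptyset$.
\IF{$R=0$}
\STATE Put each $c_i$ in $C_i$, and put every other point with a center at distance $0$ from it.
\ELSE
\FOR{each group $D$ of \textsc{Pair-and-Gather}$(P,R/12)$}
\STATE $C_i\la C_i\cup D$, where $c_i$ is a center nearest to the anchor of $D$.
\ENDFOR
\ENDIF
\RETURN $(C_1,\dots,C_k)$.
\end{algorithmic}
\end{algorithm}

\paragraph{Analysis}
The guarantees are as follows.

\begin{theorem}\label{thm:main}
Algorithm~\ref{alg:main} runs in time $O(n^2T)$. Its scale satisfies $R\le2\,\OPT$, and for every $i$ we have $c_i\in C_i$ and
\begin{equation}\label{eq:main}
d(x,c_i)\le\frac{3R}{2}\quad\text{for all }x\in C_i,
\qquad\qquad
\avg(z,C_i)\ge\frac{R}{24}\quad\text{for all }z\in P\setminus C_i.
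\end{equation}
In particular, the output is a $72$-IP stable $k$-clustering, and every point is within distance $3\,\OPT$ of the center of its own cluster.
\end{theorem}

The theorem follows from one lemma about the groups.

\begin{lemma}\label{lem:groups}
For every $r>0$, Algorithm~\ref{alg:groups} is well defined and returns a partition of $P$. Each group $D$, with anchor $a$, satisfies
\begin{itemize}
\item[(a)] $d(x,a)<6r$ for all $x\in D$, and
\item[(b)] $\avg(z,D)\ge r/2$ for all $z\in P\setminus D$.
\end{itemize}
\end{lemma}

We first deduce the theorem, following the merging argument of~\cite{ACL23}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $R=0$, every cluster is nonempty and has diameter $0$, so the claims about the output are immediate. Suppose that $R>0$. By the farthest-point rule, each center is at distance at least $R$ from the earlier ones. The centers and a point attaining $R$ are thus $k+1$ points at mutual distances at least $R$. Two of them lie in the same ball of an optimal cover, so $R\le2\,\OPT$.

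Apply Lemma~\ref{lem:groups} with $r=R/12$. By (a), every point is at distance less than $R/2$ from the anchor of its group. In particular, the anchor of the group containing $c_i$ is strictly closer to $c_i$ than to any other center. Hence $c_i\in C_i$, and all $k$ clusters are nonempty. Every anchor is within $R$ of its nearest center, which gives the first bound in~\eqref{eq:main}. The second bound follows from (b), since $\avg(z,C_i)$ is a weighted mean of the values $\avg(z,D)$ over the groups $D\subseteq C_i$. The clusters therefore have radius at most $3R/2\le3\,\OPT$ and diameter at most $3R=72\cdot R/24$, which proves the last sentence of the theorem.

For the running time, compute all distances in time $O(n^2T)$. Successive scans of the distance matrix give the maximal matching, the clumps, and a table recording which pairs touch which clumps. The while loop then costs $O(n)$ per round plus $O(n)$ per pair taken. There are at most $n$ rounds and each pair is taken at most once, so the loop costs $O(n^2)$. Choosing the centers and assigning the groups costs $O(nk)$.
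\end{proof}

\begin{remark}
For $0<\eps\le1$, the same proof with $r=\eps R/12$ gives a $(24+48/\eps)$-IP stable clustering that is a $(2+\eps)$-approximation for $k$-center.
\end{remark}

It remains to prove the lemma.

\begin{proof}[Proof of Lemma~\ref{lem:groups}]
By maximality, two unpaired points at distance less than $2r$ are at distance less than $r$. Hence the relation in line~\ref{ln:clumps} is an equivalence relation, each clump has diameter less than $r$, and distinct clumps are at distance at least $2r$. In particular,
\begin{equation}\label{eq:one}
\text{every point of $P$ touches at most one clump.}
\end{equation}
In line~\ref{ln:gather}, a pair that touches $K$ cannot have been taken in an earlier round, because $K$ would have been taken with it. So every pair and every clump enters exactly one group.

\emph{Proof of (a).} This is clear for a group that is a single pair. Otherwise, the anchor reaches any point of its group in at most five hops: across $K$, to a pair, across that pair, to a clump, and across that clump. The total length is less than $r+r+2r+r+r=6r$.

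\emph{Proof of (b).} Fix $z\notin D$. Each pair $\{x,y\}$ has average distance at least $r/2$ from $z$, because
\[
d(z,x)+d(z,y)\ge d(x,y)\ge r.
\]
It is therefore enough to prove the same bound for the set of unpaired points of $D$, if there are any. Let $K$ be the clump from which $D$ was formed. The point $z$ does not touch $K$, since no other clump touches $K$ and all pairs that do are in $D$. By~\eqref{eq:one}, $z$ touches at most one of the other clumps in $D$, and that clump is no larger than $K$. Thus at least half of the unpaired points of $D$ are at distance at least $r$ from $z$, and their average distance is at least $r/2$.
\end{proof}

\section{Conclusion}
A maximal matching and one greedy pass can replace the ball carving in the theorem of Aamand et al., with no loss in any of its guarantees.

\paragraph{Future directions}
Our argument leaves two questions untouched.
\begin{itemize}
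\item What is the infimum of the factors $\alpha$ for which an $\alpha$-IP stable $k$-clustering always exists? It is greater than $1$ by~\cite{AAK22} and at most $72$ by Theorem~\ref{thm:main}.
\item Can a constant factor be achieved in the $\widetilde O(nk)$ time that~\cite{MV24} needs for the factor $O(\log n)$?
\end{itemize}

\begin{thebibliography}{AAK$^+$22}

\bibitem[AAK$^+$22]{AAK22}
Saba Ahmadi, Pranjal Awasthi, Samir Khuller, Matth\"aus Kleindessner, Jamie Morgenstern, Pattara Sukprasert, and Ali Vakilian.
Individual preference stability for clustering.
In \emph{International Conference on Machine Learning (ICML)}, 2022. arXiv:2207.03600.

\bibitem[ACL$^+$23]{ACL23}
Anders Aamand, Justin Y. Chen, Allen Liu, Sandeep Silwal, Pattara Sukprasert, Ali Vakilian, and Fred Zhang.
Constant approximation for individual preference stable clustering.
In \emph{Advances in Neural Information Processing Systems 36 (NeurIPS)}, 2023. arXiv:2309.16840.

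\bibitem[BM91]{BM91}
Robert S. Boyer and J Strother Moore.
MJRTY---a fast majority vote algorithm.
In \emph{Automated Reasoning: Essays in Honor of Woody Bledsoe}, pages 105--117. Kluwer, 1991.

\bibitem[Gon85]{Gon85}
Teofilo F. Gonzalez.
Clustering to minimize the maximum intercluster distance.
\emph{Theoretical Computer Science}, 38:293--306, 1985.

\bibitem[HLSW26]{HLSW26}
Merlin de la Haye, Pascal Lenzner, Farehe Soheil, and Marcus Wunderlich.
Metric hedonic games on the line.
arXiv:2602.05888, 2026.

\bibitem[MV24]{MV24}
Ron Mosenzon and Ali Vakilian.
Scalable algorithms for individual preference stable clustering.
In \emph{International Conference on Artificial Intelligence and Statistics (AISTATS)}, PMLR 238:1108--1116, 2024. arXiv:2403.10365.

\bibitem[MW02]{MW02}
Igal Milchtaich and Eyal Winter.
Stability and segregation in group formation.
\emph{Games and Economic Behavior}, 38(2):318--346, 2002.

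\end{thebibliography}

\end{document}
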